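\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\def\R{\mathbb R}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{\normalsize\bf Exponential multiplicity of positive solutions\\ for the $p$-Laplacian in a spherical layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is about the number of weak solutions of the problem
\begin{equation}\label{P}
-\Delta_pu=u^{q-1},\quad u>0\quad\mbox{in }\Omega_R;\qquad u=0\quad\mbox{on }\partial\Omega_R .
\end{equation}
Here $\Omega_R=\{R-1<|x|<R+1\}\subset\R^n$ and $1<p<q<\infty$. We write $p_n^*=np/(n-p)$ if $p<n$, and $p_n^*=\infty$ otherwise. Two solutions are equivalent if they differ by an orthogonal transformation.

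Coffman \cite{Co} discovered that for $n=p=2$ the number of nonequivalent solutions tends to infinity with $R$. For $p=2$ this was extended to higher dimensions in \cite{Li,By,CW}, and to all $q>2$ in \cite{BKP}. General $p$ was treated in \cite{Na,K1}. Our starting point is the paper \cite{K2} of Kolonitskii, who proved the effect for $q<p^*_{n-1}$ and $n=4$ or $n\ge6$ by means of solutions concentrating near curves. For $p=2$, solutions with a fixed number of bumps were constructed without imposing symmetry in \cite{DY,BT}. These works tell solutions apart by their symmetry or by the number of bumps. For a related Neumann problem, counting bumps gives a number of solutions proportional to the volume \cite{AWZ}. We know of no published lower bound for \eqref{P} that grows faster than a power of $R$.

We show that the growth is exponential in the volume, up to a logarithmic factor in the exponent. Let $N_\eta(R)$ be the largest size of a family of solutions any two of which satisfy $\|u\circ g-u'\|_\infty\ge\eta$ for all $g\in\mathcal O(n)$. For all $n\ge3$, $1<p<\infty$, $p<q<p_n^*$, small $\eta$ and large $R$ we prove
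$$
\exp\Big(\frac{R^{n-1}}{\log^\kappa R}\Big)\le N_\eta(R)\le\exp\big(C_\eta R^{n-1}\big),\qquad \kappa=\kappa(n,p,q).
$$
The solutions giving the lower bound have no symmetry at all. In the four-dimensional supercritical setting of \cite{K2} we obtain $\exp(R^2/\log^\kappa R)$ solutions concentrating near circles. We do not know whether the logarithm can be removed.

The bumps of our solutions form chains along a geodesic net. This idea goes back to Kapouleas \cite{Ka} and was developed for semilinear equations in the plane in \cite{AMPW}. Two new ingredients are needed. First, our net has about $\log R$ generations of chains, each under much weaker tension than the previous one. It is stable under crude errors in the forces, and every chain of the last generation may be kept or dropped independently. Second, we find the force between two bumps from the stress tensor, since no superposition principle holds for $p\ne2$. We use neither uniqueness nor nondegeneracy of a single bump; even for $p=2$ the latter is known only in special cases, see \cite{AIM}.

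Section 1 collects auxiliary facts. Section 2 describes solutions far from the bumps, and Section 3 treats a single bump. The net is built in Section 4 and the forces are computed in Section 5. The main theorems are proved in Sections 6 and 7.

Positive constants independent of $R$ are denoted by $c$ and $C$, and $A\asymp B$ means $cB\le A\le CB$. The radius $R$ is always large, and $o(1)$ refers to $R\to\infty$ unless another limit is indicated.

\section{Auxiliary lemmas and definitions}

Fix $2\le d\le n-1$ and $p<q<p^*_{d+1}$, and let $L=R$ or $L=R/2$. Let $S_L$ be the sphere of radius $L$ in $\R^{d+1}$. We equip $Z_L=(-1,1)\times S_L$ with the metric $dt^2+\varrho^2dy^2$ and the measure $\varrho^{n-1}dt\,dy$, where $\varrho=1+t/R$. These define $\Delta_p$. For $d=n-1$ and $L=R$ this is just $\Omega_R$; the other cases are needed only in Section 7. In Sections 1 and 2 we also allow the flat layer $Z_\infty=(-1,1)\times\R^d$.

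Distances, balls and Killing fields refer to $S_L$ (to $\R^d$ if $L=\infty$). The flow of a Killing field preserves the metric and the measure of $Z_L$. We consider solutions of
\begin{equation}\label{Q}
-\Delta_pv=Qv^{q-1},\quad v>0\quad\mbox{in }Z_L;\qquad v|_{t=\pm1}=0,
\end{equation}
with Lipschitz $Q\ge0$, and put
$$a(y)=v(0,y),\qquad M(y)=\max_tv(t,y).$$

The function $e^{\pm\beta s}\phi(t)$ is $p$-harmonic in the $(t,s)$-plane if $k=\phi'/\phi$ satisfies
$$k'=-\frac{(p-1)(k^2+\beta^2)^2}{(p-1)k^2+\beta^2}.$$
For $\beta=\frac{\pi p}{4(p-1)}$ the odd solution runs from $+\infty$ to $-\infty$ on $(-1,1)$. We fix this $\beta$. The corresponding $\phi$ is smooth on $[-1,1]$ and positive inside, with $\phi(\pm1)=0\ne\phi'(\pm1)$. We normalize $\max\phi=\phi(0)=1$. Note that $e^{\pm\beta s}\phi$ has no critical points.

The next three statements are known.

\begin{proposition}\label{reg}
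Let $v$ solve \eqref{Q}, and let $v^{q-p}(Q+|\nabla Q|)\le C_0$. There are $\alpha>0$ and $N\ge1$, depending only on $n,p,q$, such that, with constants depending on $C_0$,
$$v\asymp a\phi,\qquad \|v\|_{C^{1,\alpha}([-1,1]\times B_1(y))}\le Ca(y),\qquad|\nabla_yv|\le Cv,$$
and $|\nabla v|\ge ca$ for $|t|\ge1-c$. If $|\nabla v|\ge\theta v$ at a point, $0<\theta<1$, then $v$ is $C^2$ near it, and at this point $|\nabla v|\ge c\theta a$ and $|\nabla^2v|\le C\theta^{-N}|\nabla v|$.
\end{proposition}

Indeed, apply to $v/a(y)$ the interior and boundary Harnack inequalities \cite{Tr,BBV} and the $C^{1,\alpha}$ estimate \cite{Lb}. The equation is then uniformly elliptic near $t=\pm1$, and also in a ball of radius $c\theta^{1/\alpha}$ about a point where $|\nabla v|\ge\theta v$. The Schauder estimates there give the bounds for $\nabla_yv$ and $\nabla^2v$.

\begin{proposition}\label{liou}
The equation $-\Delta_pv=v^{q-1}$ has no positive solution attaining its maximum, either in $\R^{d+1}$ {\rm\cite{SZ}} or in a half-space with zero boundary values {\rm(\cite{Zo} for $p<d+1$, \cite{FMS} for $p>2$)}.
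\end{proposition}

\begin{proposition}[the variational identity for $C^1$ solutions, \cite{DMS}]
Let $v$ solve \eqref{Q}, and put
$\mathcal T=\big(\frac1p|\nabla v|^p-\frac1qQv^q\big)I-|\nabla v|^{p-2}\nabla v\otimes\nabla v$.
For every Killing field $\xi$ and compactly supported $\zeta=\zeta(y)\in C^1$,
\begin{equation}\label{stress}
\int\mathcal T(\xi,\nabla\zeta)=\frac1q\int\zeta\,v^q\,\xi Q .
\end{equation}
\end{proposition}

Since $\mathcal T$ is continuous, \eqref{stress} extends to $\zeta$ of bounded variation. For a flat solution $v(t,s)$ of two variables with constant $Q$, it says that $\int\mathcal T(\partial_s,\partial_s)\,dt$ does not depend on $s$.

\begin{lemma}\label{decay}
There is $T$ with the following property. If $v\ge0$ vanishes for $t=\pm1$ and $-\Delta_pv\le f$ with $f\ge0$, then
\begin{equation}\label{quarter}
M(y)\le\tfrac14\sup_{B_T(y)}M+C\sup_{(-1,1)\times B_T(y)}f^{\frac1{p-1}} .
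\end{equation}
\end{lemma}
\begin{proof}
Let $\psi=9-(t+2)^2+32T^{-2}\dist(\cdot,y)^2$. For large $T$ we have $-\Delta_p\psi\ge c$ over $B_T(y)$. Also $\psi\ge0$, $\psi\ge32$ over $\partial B_T(y)$, and $\psi\le8$ over $y$. Compare $v$ with $\big(\frac1{32}\sup M+C\sup f^{1/(p-1)}\big)\psi$.
\end{proof}

Put $\beta_0=T^{-1}\log2$. For a finite set $Y$ write $D=\dist(\cdot,Y)$. For $f\ge0$ let $Gf$ be the solution of $-\Delta_pv=f$ that vanishes for $t=\pm1$, and at infinity if $L=\infty$. Multiplying \eqref{quarter} by $e^{\beta_0D}$ and taking the supremum, we get
\begin{equation}\label{G}
0\le f\le(Ae^{-\beta_0D})^{p-1}\quad\Longrightarrow\quad Gf\le CAe^{-\beta_0D}.
\end{equation}
For $L=\infty$ we do this first for the Dirichlet problems in large cylinders, which also proves existence. Uniqueness follows from the comparison principle.

\section{Solutions far from the concentration points}

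We say that a solution of \eqref{Q} is {\bf concentrated at} $Y$ if
$$D\le\pi L/2,\qquad Q+|\nabla Q|\le C_0,\qquad v\le C_0e^{-\beta_0D},\qquad a\ge1/C_0\ \mbox{ on }Y.$$
Constants in this section may depend on $C_0$, but not on $Y$.

\begin{lemma}\label{two}
If $v$ is concentrated at $Y$, then $|\log a+\beta D|\le C\log(2+D)$.
\end{lemma}
\begin{proof}
Let $r$ be the distance from a fixed centre and $w_\pm=e^{\pm\beta r}\phi(t)$. For $1\le r\le2L$ we have $|\nabla w_\pm|\asymp e^{\pm\beta r}$ and $|\Delta_pw_\pm|\le Cr^{-1}|\nabla w_\pm|^{p-1}$. Put $\psi_\pm=\Phi_\pm(w_\pm)$, where
$$\Phi_\pm(0)=0,\qquad\Phi_+'(w)=\log^{-K}(e+w),\qquad\Phi_-'(w)=\log^{-K}(e/w).$$
Then $\mp\Phi_\pm''/\Phi_\pm'\ge cK/(r|\nabla w_\pm|)$ at $w=w_\pm$. Since
$$\Delta_p\Phi(w)=\Phi'(w)^{p-1}\big(\Delta_pw+(p-1)|\nabla w|^p\,\Phi''(w)/\Phi'(w)\big),$$
for large $K$ we obtain $-\Delta_p\psi_-\le0$ and $-\Delta_p\psi_+\ge cr^{-C}e^{(p-1)\beta r}$. Also $cr^{-K}w_+\le\psi_+\le w_+$.

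Fix $y_*$ and put $D_*=D(y_*)$. By Proposition \ref{reg} we may assume $D_*>T+1$. First take as centre the point of $Y$ nearest to $y_*$. By comparison, $v\ge c\big(\psi_--\Phi_-(e^{-\beta(D_*+1)})\big)$ for $1\le r\le D_*+1$. Hence $a(y_*)\ge cD_*^{-K}e^{-\beta D_*}$.

Now take $y_*$ as centre. Suppose that $v\le Ce^{-bD}$ everywhere, and let $b'=\min\{\beta,\,b\frac{q-1}{p-1}\}$. Then $Qv^{q-1}\le C(e^{-b'D_*}e^{\beta r})^{p-1}$. Put $m=\sup_{r\le1}v$ and $A=CD_*^Ce^{-b'D_*}$. By comparison, $v\le m+A\psi_+$ for $1\le r\le D_*$. So \eqref{quarter} gives $m\le\frac14m+CA$, that is, $m\le CD_*^Ce^{-b'D_*}$. We may therefore replace $b$ by any number less than $b'$. Starting from $b=\beta_0$, we reach $b'=\beta$ in finitely many steps.
\end{proof}

The next lemma turns this rough information into a bound for derivatives. The proof uses the doubling of variables of Ishii and Lions \cite{IL}.

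\begin{lemma}\label{grad}
Put $\sigma=\frac1{16(N+1)}$. Let $v$ be concentrated at $Y$, let $\ell\le\sqrt L$ be large, and let $\ell/3\le D(y_*)\le\ell$. Suppose that a Killing field $\xi$ satisfies $\frac12\le|\xi|\le2$ and $|\xi D|\le\ell^{-1/4}$ a.e.\ in $B_{\sqrt\ell}(y_*)$. Then $|\xi v(t,y_*)|\le C\ell^{-\sigma}a(y_*)$ for all $t$.
\end{lemma}
\begin{proof}
Let $g_h$ be the flow of $\xi$. Put $\theta=\ell^{-\sigma}$, $H=\ell^{1/8}$, $m=a(y_*)e^{-\sqrt\ell}$, and
$$\omega(h)=\theta\Big(h-\frac{h^2}{4H}\Big),\qquad\chi(y)=\ell^{-3/4}\dist(y,y_*)^2 .$$
For $0\le h\le H$ and $\dist(y,y_*)\le\ell^{2/5}$ consider
$$J(t,y,h)=\log v(t,g_hy)-\log(v(t,y)+m)-\omega(h)-\chi(y).$$
In this range $|\nabla\chi|+|\nabla^2\chi|\le C\ell^{-1/3}$. We claim that $J\le0$.

By Lemma \ref{two} and $v\asymp a\phi$, the difference of the logarithms is at most $C\log\ell$. Hence $J<0$ if $h=H$ or $\dist(y,y_*)=\ell^{2/5}$. Also $J<0$ for $h=0$, and $J\to-\infty$ as $t\to\pm1$. So if the claim fails, $J$ has a positive interior maximum. We work at that point.

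Put $v_1=v\circ g_h$, $v_2=v+m$ and $\pi_k=\nabla\log v_k$. Then $\pi_1-\pi_2=\nabla\chi$ and $\pi_1\cdot\xi=\omega'\ge\theta/2$. Thus $|\pi_k|\ge c\theta$, and the last part of Proposition \ref{reg} applies at both points. The Hessian of $J$ in $(t,y)$ is
$$\nabla^2J=\frac{\nabla^2v_1}{v_1}-\frac{\nabla^2v_2}{v_2}-\pi_1\otimes\pi_1+\pi_2\otimes\pi_2-\nabla^2\chi\le0 .$$
Moreover, $0\ge(\xi-2\partial_h)^2J=\xi^2J-4\omega''$. For $A_k=I+(p-2)\pi_k\otimes\pi_k/|\pi_k|^2$ it follows that
\begin{equation}\label{IL}
\tr(A_1\nabla^2J)\le-c\theta/H .
\end{equation}

On the other hand, $|\nabla v_k|^{2-p}\Delta_pv_k$ equals $\tr(A_k\nabla^2v_k)$ plus a term $b(t)\partial_tv_k$ coming from the measure, and $\partial_t\log v_1=\partial_t\log v_2$. Since $\Delta_pv_2\le0$, $v_1>m$ and $a\le e^{-c\ell}$, equation \eqref{Q} gives
$$\frac{\tr(A_1\nabla^2v_1)}{v_1}-\frac{\tr(A_2\nabla^2v_2)}{v_2}\ge-C\theta^{-p}\,\frac{a(g_hy)^{q-p+1}}m\ge-e^{-c\ell}.$$
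Next,
$$|A_1-A_2|\,\frac{|\nabla^2v_2|}{v_2}\le C|\nabla\chi|\frac{|\nabla^2v|}{|\nabla v|}\le C\theta^{-N}\ell^{-1/3}.$$
Finally, $A_1\pi_1\cdot\pi_1-A_1\pi_2\cdot\pi_2\le2(p-1)\pi_1\cdot\nabla\chi\le C\ell^{-1/3}$, because $|\nabla_yv|\le Cv$. Altogether $\tr(A_1\nabla^2J)\ge-C\theta^{-N}\ell^{-1/3}$. By the choice of $\sigma$ this contradicts \eqref{IL}.

Thus $v(t,g_hy_*)\le e^{\theta h}(v(t,y_*)+m)$. Taking $h=e^{-\sqrt\ell/2}$ and using the $C^{1,\alpha}$ bound, we get $\xi v\le C\theta a$. The same applies to $-\xi$.
\end{proof}

\begin{lemma}\label{strip}
Let $W(t,s)>0$ be $p$-harmonic in $(-1,1)\times\R$ and vanish for $t=\pm1$. Then, up to a factor and a shift in $s$, it is $e^{\beta s}\phi$, or $e^{-\beta s}\phi$, or one fixed function $W_*$. The function $W_*$ is even in $s$, and $W_*\asymp\phi\cosh\beta s$.
\end{lemma}
\begin{proof}
Let $\overline m(s)$ and $\underline m(s)$ be the supremum and the infimum in $t$ of $W/(e^{\beta s}\phi)$. By comparison, the maximum of $\overline m$ and the minimum of $\underline m$ on any interval are attained at its ends. So both are monotone for large $s$. Comparison with $\underline m(S)(e^{\beta s}\phi-1)$ on $0\le s\le S$ shows that $\underline m(S)$ stays bounded as $S\to+\infty$. Since $\overline m\le C\underline m$, the function $\overline m$ has a finite limit $A_+$.

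Any $C^1_{loc}$ limit of $e^{-\beta S}W(t,s+S)$ lies below $A_+e^{\beta s}\phi$ and touches it, either inside or to first order on the boundary. As $e^{\beta s}\phi$ has no critical points, the strong maximum principle and Hopf's lemma show that the two coincide. Thus $W/(e^{\beta s}\phi)\to A_+$ uniformly as $s\to+\infty$. If $A_+=0$, then $W\le\max_tW(t,0)$ for $s\ge0$ by comparison, and $W\to0$ by \eqref{quarter}. Define $A_-$ likewise at $-\infty$.

If $W$ and $W'$ have the same $A_\pm$, then $W\le(1+\delta)W'+\delta$ for large $|s|$, and hence everywhere, for each $\delta>0$. So the pair $(A_+,A_-)$ determines $W$. The function $W_*$ corresponds to $(1,1)$.
\end{proof}

By this lemma we can fix $T_1$ such that every such $W$ satisfies
\begin{equation}\label{dbl}
\max_\pm W(0,s\pm T_1)\ge3W(0,s),
\end{equation}
and such that both signs give this inequality when $s$ is a minimum point of $W(0,\cdot)$.

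\begin{corollary}\label{crit}
Let $L=\infty$ and let $v$ be concentrated at $\{0\}$. Then $|\nabla v|\asymp a$ for large $|y|$. In particular, the critical set of $v$ is a compact subset of $Z_\infty$.
\end{corollary}
\begin{proof}
Let $|y_k|\to\infty$. By Lemma \ref{grad} with $\ell=|y_k|$, any $C^1_{loc}$ limit $W$ of $v(t,y_k+\cdot)/a(y_k)$ depends only on $t$ and on the radial variable $s$. So it is as in Lemma \ref{strip}. Suppose that far from the origin $a$ doubles over an outward radial step of length $T_1$. By \eqref{dbl} it then doubles over all subsequent steps, which is impossible. Hence $W=e^{-\beta s}\phi$.
\end{proof}

\section{Profiles of a single bump}

In this section $L=\infty$. For a unit vector $e\in\R^d$ let $H_\mu=\{y\cdot e<\mu\}$, and let $v^\mu$ be the reflection of $v$ in the plane $y\cdot e=\mu$. We need a version of the moving plane method; compare \cite{DS} for bounded domains.

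\begin{lemma}\label{mp}
Let $0<v\le Ce^{-\beta_0|y|}$ vanish for $t=\pm1$ and solve $-\Delta_pv=f:=V(y)v^{q-1}+\chi$. Here $V>0$ is bounded and Lipschitz, and $0\le\chi\in C_0^\infty(Z_\infty)$.

1) If $V<V^\mu$ and $\chi\le\chi^\mu$ in $H_\mu$ for all $\mu<0$, then $v\le v^\mu$ in $H_\mu$ for all $\mu\le0$.

2) If $V=1$ and $\chi=0$, then for some $\mu_0$ we have $v=v^{\mu_0}$, and $v\le v^\mu$ in $H_\mu$ for all $\mu\le\mu_0$.
\end{lemma}
\begin{proof}
The function $v$ solves \eqref{Q} with $Q=V+\chi v^{1-q}$. By Corollary \ref{crit} its critical set $\mathcal C$ is compact. Let $\mu_0$ be the infimum of those $\mu$ for which $v\le v^\mu$ fails in $H_\mu$. In case 1 we suppose, for contradiction, that $\mu_0<0$. We claim that $\mu_0$ is finite and that $v=v^{\mu_0}$ somewhere in $H_{\mu_0}\setminus\mathcal C$.

Assume not. Take $\mu\to\mu_0$ such that $g=(v-v^\mu)_+1_{H_\mu}\not\equiv0$, and put $\omega=|\nabla v|+|\nabla v^\mu|$. Testing the equations for $v$ and $v^\mu$ with $g$ gives
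$$\int\omega^{p-2}|\nabla g|^2\le C\int v^{q-2}g^2 .$$
Multiply $g$ by a constant so that the left side equals $1$. We show that the right side tends to $0$.

For large $|y|$ we have $\omega\asymp a$ on $\{g>0\}$, by Corollary \ref{crit} and $v\asymp a\phi$. Since $g^2\le(1-|t|)\int g_t^2dt$,
$$\int v^{q-2}g^2\,dt\le Ca^{q-p}\int\omega^{p-2}|\nabla g|^2dt .$$
So large $|y|$ contribute arbitrarily little. For bounded $y$ the same is true of thin layers near $t=\pm1$, where $\omega\asymp1$. It remains to show that $\|\zeta g\|_2\to0$ for every $\zeta\in C_0^\infty(Z_\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\mathcal C$.

On a closed ball in $Z_\infty\setminus\mathcal C$ the norm $\|\nabla g\|_2$ is bounded and the measure of $\{g>0\}$ tends to zero. Hence $g\to0$ in $L_2$ there. Testing the equation for $v$ with $\zeta^2g^2$ gives
$$c\int\zeta^2g^2\le\int|\nabla v|^{p-1}\big(\zeta^2g|\nabla g|+\zeta|\nabla\zeta|g^2\big).$$
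For small fixed $\delta$, the part over $\{|\nabla v|\ge\delta\}$ tends to zero. On the rest of the support of $\zeta$ we have $\nabla\zeta=0$ and $|\nabla v|^{p-1}\le C\delta^c\omega^{(p-2)/2}$. Thus $\|\zeta g\|_2^2\le C\delta^c\|\zeta g\|_2+o(1)$ as $\mu\to\mu_0$. This proves the claim.

By the strong maximum principle, $v=v^{\mu_0}$ in an open set. In case 1 this contradicts $V<V^{\mu_0}$. In case 2 the strong maximum principle, together with Hopf's lemma on the plane, shows that the interior of $\{v=v^{\mu_0}\}$ meets $Z_\infty\setminus\mathcal C$ in a relatively closed set. So it suffices to prove that $Z_\infty\setminus\mathcal C$ is connected. Otherwise it has a component $U\Subset Z_\infty$. The continuous field $|\nabla v|^{p-2}\nabla v$ vanishes on $\partial U$, and it belongs to $W^1_{2,loc}$ because $f\in L_{2,loc}$ \cite{CM}. Hence $\int_Uf=0$, which is false.
\end{proof}

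Let $E$ be the space of continuous functions on $\overline{Z_\infty}$ with finite norm $\|f\|=\sup e^{(p-1)\beta_0|y|}|f|$. Put $\mathfrak m(f)=\int yf\in\R^d$. For $f\in E$ and $\lambda\in\R^d$ define
$$\mathcal N(f,\lambda)=\big(1+\tfrac12\tanh(\lambda\cdot y)\big)(Gf_+)^{q-1},\qquad\mathcal K(f,\lambda)=\big(\mathcal N(f,\lambda),\ \lambda-\mathfrak m(f)\big).$$
By \eqref{G}, the $C^{1,\alpha}$ estimate and $q>p$, the map $\mathcal K$ is continuous and compact. We call $\lambda$ the {\bf tilt}.

\begin{lemma}\label{one}
There are $c,C$ such that $\deg(I-\mathcal K,\mathcal U,0)=-1$ for
$$\mathcal U=\{(f,\lambda):\ \|f\|<C,\ (Gf_+)(0,0)>c,\ |\lambda|<1\}.$$
\end{lemma}
\begin{proof}
For $0\le\theta\le1$ put $P_\theta=1-\theta+\theta e^{-|y|^2}$ and $\mathcal K_\theta=\big(P_\theta\mathcal N,\,(1-\theta)(\lambda-\mathfrak m(f))\big)$. Let $(f,\lambda)$ be a fixed point of $\mathcal K_\theta$ with $f\ne0$, and let $v=Gf$. Then $\theta\lambda+(1-\theta)\mathfrak m(f)=0$.

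If $\lambda\ne0$, Lemma \ref{mp} with $e=\lambda/|\lambda|$ gives $f<f^0$ in $H_0$. So $\lambda\cdot\mathfrak m(f)>0$, a contradiction. Hence $\lambda=0$. By the same lemma $v$ is radial and nonincreasing in $y$; for $\theta=0$ we use here $\mathfrak m(f)=0$. In particular, $v$ attains its maximum where $P_\theta=1$. Rescaling at the maximum point as in \cite{GS} and using Proposition \ref{liou}, we get $v\le C$.

By \eqref{quarter} there is $\eta_1>0$ such that
\begin{equation}\label{half}
M(y)\le\tfrac12\sup_{B_T(y)}M\qquad\mbox{whenever}\quad\sup_{B_T(y)}M\le\eta_1 .
\end{equation}
Thus $M(0)>\eta_1$, and $a(0)\ge c$. Choose $\rho$ such that $M=\eta_1$ for $|y|=\rho$.

Suppose $\rho\to\infty$ along a sequence of fixed points. Translation gives a solution $W(t,s)\not\equiv0$ of \eqref{Q} with constant $Q\in[0,1]$, nonincreasing in $s$. Its limit at $+\infty$ is zero by \eqref{half}. Its limit at $-\infty$ is a nonzero solution $W_-(t)$. So the constant $\int\mathcal T(\partial_s,\partial_s)dt$ equals both $0$ and $(\frac1p-\frac1q)\int|W_-'|^pdt>0$, which is absurd. Hence $\rho\le C$. Now \eqref{half} gives $v\le Ce^{-\beta_0|y|}$ and $\|f\|\le C$.

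We can therefore choose $\mathcal U$ to contain all these fixed points. The required degree then equals that of $f\mapsto f-P_1(Gf_+)^{q-1}$ in a large ball with a small ball removed. We compute it in the usual way. In the small ball the degree is $1$, by \eqref{G} and $q>p$.

In the large ball consider $f=P_1(Gf_+)^{q-1}+k\chi$, $k\ge0$, where $0\le\chi\in C_0^\infty(Z_\infty)$ is nonzero, radial and nonincreasing in $y$. A solution satisfies $v\ge ck^{1/(p-1)}$ in a fixed ball, so $-\Delta_pv\ge ck^{(q-p)/(p-1)}v^{p-1}$ there. This is impossible once the coefficient exceeds the first eigenvalue of that ball. For bounded $k$, Lemma \ref{mp} and rescaling bound $v$, and hence $\|f\|$, as above. So the degree in the large ball is $0$.
\end{proof}

\section{The net. Equilibrium of concentration points}

From now on $L<\infty$, and
$$\Lambda=\log L,\qquad\ell=\Lambda^{6/\sigma},\qquad\eps=\Lambda^{-5},\qquad\gamma=p\beta/2 .$$
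Let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$. On the unit sphere we draw geodesic arcs, called {\bf cables}, in generations $0,1,2,\dots$ Each end of a cable of positive generation will be an interior point of an older cable.

\smallskip
{\it Simplices.} Put $\Sigma_0=\{\pm e_0\}$. Let $\Sigma_k$ consist of $e_k$ and the points $(\sqrt{k(k+2)}\,w-e_k)/(k+1)$, $w\in\Sigma_{k-1}$. It is the vertex set of a regular simplex. For $k=d,d-1,\dots,1$ in turn, the arcs joining pairs of points of $\Sigma_k$ form a generation. They meet $\spn(e_0,\dots,e_{k-1})$ only at the points of $\Sigma_{k-1}$, and orthogonally. They meet the closed positive orthant only along the quarter circle from $e_k$ to $e_{k-1}$. The points $w_0,\dots,w_{d+1}$ of $\Sigma_d$ are called {\bf hubs}.

\smallskip
{\it A cube.} Identify the hemisphere about $e_0$ with $\R^d$ by central projection, so that geodesics become straight lines. Fix a small $\delta_0$ and put
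$$\Psi(s)=\delta_0s+\delta_0^2\sum_{k=2}^ds_k\Big(1+\sum_{l<k}2^ls_l\Big)e_{k-1},\qquad s=(s_1,\dots,s_d).$$
This map is affine in each variable, so it takes coordinate lines to geodesics. On $[0,2]^d$ the map $\Psi/\delta_0$ is $C^1$-close to the identity. For $k=2,\dots,d$ in turn we add two generations. The first consists of the rays
$$\{\Psi(\omega+\tau e_k):\tau\ge0\},\qquad\omega\in\{0,1\}^{k-1}\times\{0\}^{d-k+1}.$$
The second consists of the images of the edges of $[0,1]^{k-1}\times\{1\}\times\{0\}^{d-k}$.

Such a ray lies in the positive orthant and has direction $e_k+\delta_0(1+\sum2^l\omega_l)e_{k-1}$. Hence the rays end at distinct interior points of the quarter circles, at almost right angles. Outside the cube they are disjoint. For small $\delta_0$ this is clear unless two rays have the same $k$ and differ only in $\omega_{k-1}$, and such rays diverge. The images of all edges of $[0,1]^d$ are now parts of cables.

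\smallskip
{\it Bisections.} We refine the grid in $[0,1]^d$, halving its mesh in the directions $1,\dots,d,1,\dots$ in turn. In one step the midpoints of all edges of the chosen direction become vertices, and neighbouring midpoints are joined by new edges. The images of the new edges form the next generation. We stop when the mesh first falls below $\ell^2/L$.

\smallskip
There are $O(\Lambda)$ generations. The last one has at least $c(L/\ell^2)^d$ cables; we call them {\bf optional}. The ends of all cables cut the net into edges of length at least $c\ell^2/L$. Edges meet at angles of at least $85^\circ$, and no cable is longer than $2\pi/3$.

Next we place {\bf nodes} $\bar x_i$ on the cables. Put $\ell_g=\ell(1+g\Lambda^{-2})$. A cable of generation $g$ and length $h$ gets nodes numbered $0,\dots,m$, where $m=\lfloor hL/\ell_g\rfloor$. An end of an edge at distance $h'$ along the cable is node number $\lfloor mh'/h\rfloor$, and on each edge the nodes are equally spaced. Consecutive nodes form a {\bf bond}, written $i\sim j$. Its length is $(\ell_g+O(1))/L$.

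Now choose any set $\mathcal A$ of optional cables, and delete the other optional cables with their interior nodes. All estimates below are uniform in $\mathcal A$. The remaining net has the following property:
\begin{equation}\label{qc}
\mbox{any two points are joined in the net by a path at most $C$ times their distance.}
\end{equation}
Indeed, this holds for a cubic grid, with or without any edges of the last generation, and $\Psi$ is bi-Lipschitz on the cube. The rest of the net is a fixed finite union of arcs, which meet each other and leave the cube at nonzero angles. From \eqref{qc} and the bound on the angles, nodes that do not form a bond are at least $1.3\,\ell/L$ apart.

A {\bf configuration} is a family of points $x_i=\bar x_i+z_i$ on the unit sphere in which hub number $0$ is at $w_0$, and hub number $k$ lies in $E_k=\spn(w_0,\dots,w_k)$. This normalization removes the rotations. Let $\mathcal D$ be the open set of configurations with
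$$|z_i-z_j|<\Lambda^{-3}\ell/L\qquad\mbox{for all }i\sim j.$$
Put $y_i=Lx_i$ and $r_{ij}=\dist(y_i,y_j)$. By \eqref{qc}, in $\overline{\mathcal D}$ we have $|z_i-z_j|\le C\Lambda^{-3}|\bar x_i-\bar x_j|$ for all $i,j$. Hence $z_i=o(1)$, and
\begin{equation}\label{sep}
r_{ij}=\ell_g+O(\Lambda^{-3}\ell)\ \mbox{ for bonds of generation }g,\qquad r_{ij}\ge1.2\,\ell\ \mbox{ for other pairs.}
\end{equation}

For $i\sim j$ let $e_{ij}$ be the unit tangent vector at $x_i$ pointing to $x_j$, and let $P_{ij}$ be parallel transport from $x_i$ to $x_j$. We write $\sum_j'$ for the sum over the bonds of the oldest generation at $i$. There are $d+1$ of these at a hub, and two at any other node.

Tangent vectors $F_i$ at the points $x_i$ are called {\bf admissible forces} if there are tangent vectors $F_{ij}$ at $x_i$, $j\sim i$, with $\tau_{ij}:=F_{ij}\cdot e_{ij}>0$ and
\begin{gather}
|\log\tau_{ij}+\gamma r_{ij}|\le\eps\ell,\qquad|F_{ij}-\tau_{ij}e_{ij}|\le\eps\tau_{ij},\label{A1}\\
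|P_{ij}F_{ij}+F_{ji}|\le\frac{\tau_{ij}}L,\qquad\Big|F_i-{\sum_j}'F_{ij}\Big|\le\frac1L{\sum_j}'\tau_{ij}.\label{A2}
\end{gather}
For a given configuration the admissible forces form a convex set. It contains the model forces $F_i^0=\sum_j'e^{-\gamma r_{ij}}e_{ij}$.

Let $\widehat F$ be obtained from $F=(F_i)$ by projecting the force at hub number $k$ onto $E_k$, for each $k$. Then $\widehat F$ is tangent to the manifold of configurations.

Let $\Gamma(x,x';s)$, $0\le s\le1$, be the shortest geodesic from $x$ to $x'$, with constant speed. We call a cable of a configuration {\bf almost straight} if each string $x_0,\dots,x_m$ of its consecutive nodes satisfies
\begin{equation}\label{str}
x_{k+1}-x_k=\tfrac1m\,\partial_s\Gamma(x_0,x_m;k/m)+O(\eps\ell/L).
\end{equation}
The cables of the reference configuration $(\bar x_i)$ are almost straight.

\begin{lemma}\label{stab}
Suppose that $z=O(\eps)$ at the hubs and that all cables are almost straight. Then $|z_i-z_j|\le C\Lambda\eps\ell/L$ for $i\sim j$. In particular, the configuration lies in $\mathcal D$.
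\end{lemma}
\begin{proof}
With $h=\dist(x,x')$ we have
$$\partial_s\Gamma(x,x';s)=\frac{h\cos sh}{\sin h}\,x'-\frac{h\cos(1-s)h}{\sin h}\,x .$$
For $h\le3$ both coefficients are $1+O(h^2)$, and their derivatives in $h$ are $O(h)$. Consider a string of reference length $h\asymp m\ell/L$ with $|z_m-z_0|=o(h)$. Subtracting \eqref{str} for $x$ and for $\bar x$, we get
\begin{equation}\label{diff}
|m(z_{k+1}-z_k)-(z_m-z_0)|\le C\big(h^2|z_0|+h|z_m-z_0|+\eps h\big).
\end{equation}
We argue by induction on the generation. A bounded number of generations precede the bisections, and their cables have $h\asymp1$. For them \eqref{diff} gives $z_i=O(\eps)$ and $z_i-z_j=O(\eps\ell/L)$.

For a grid in the cube, let $\eta$ be the least number such that $|z|\le\eta$ at its vertices, and the increment of $z$ along each edge is at most $\eta$ times the length of that edge in $[0,1]^d$. Initially $\eta=O(\eps)$. Let $\delta$ be the current mesh. Each edge of the grid is a string with $h\asymp\delta$, and its midpoint has number $k$ with $k/m=\frac12+O(\delta+\eps)$. By \eqref{diff},
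$$z_k=\tfrac12(z_0+z_m)+O\big(\delta((\delta+\eps)\eta+\eps)\big).$$
Up to this error, the increment along half an edge is half the old increment. Likewise, the increment along a new edge is the mean of the increments along two parallel old edges. Hence one bisection replaces $\eta$ by at most
$$(1+C(\delta+\eps))\,\eta+C\eps .$$
The sum of $\delta+\eps$ over all steps is bounded, so $\eta\le C\Lambda\eps$ throughout. One more application of \eqref{diff} gives the bound for the bonds.
\end{proof}

We need two facts about the regular simplex. Both use $\sum w_k=0$.

\smallskip
(S1) {\it The differential of the map from the hub positions to the differences between their mutual distances is injective at $(w_k)$.} Indeed, let $\dot z_k\in E_k$, $\dot z_k\perp w_k$, and let $\dot z_k\cdot w_l+\dot z_l\cdot w_k$ be the same for all $k\ne l$. Summation shows that this common value is $0$. By induction on $k$, the vector $\dot z_k$ is orthogonal to $w_0,\dots,w_k$, so it vanishes.

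\smallskip
(S2) {\it Let $\tau_{kl}=\tau_{lk}$ be real numbers, and let $t_{kl}$ be the unit tangent at $w_k$ pointing to $w_l$. If $\sum_l\tau_{kl}t_{kl}\perp E_k$ for all $k$, then all $\tau_{kl}$ are equal.} Indeed, the projection of $\sum_l\tau_{kl}w_l$ onto $E_k$ is parallel to $w_k$. For $k=d+1$ this makes all $\tau_{d+1,l}$ equal. For $l>k$ the projection of $w_l$ onto $E_k$ is $-(w_0+\dots+w_k)/(d+1-k)$. So for $k\le d$ each $\tau_{kl}$ with $l<k$ is the mean of those with $l>k$. Now use downward induction on $k$.

\begin{lemma}\label{apr}
Let $F$ be admissible forces at a configuration in $\overline{\mathcal D}$, and let $\widehat F=0$. Then the configuration lies in $\mathcal D$.
\end{lemma}
\begin{proof}
Consider a string $x_0,\dots,x_m$ of a cable. By \eqref{A2}, at its interior nodes
$$|F_{k,k+1}-P_{k-1,k}F_{k-1,k}|\le C|F_{k-1,k}|/L .$$
As $m\le CL/\ell$, all $\tau_{ij}$ on the cable agree up to a factor $1+o(1)$. By \eqref{A1} its bonds have a common length $b\asymp\ell/L$, up to $O(\eps b)$. The vectors $\nu_k=F_{k,k+1}/|F_{k,k+1}|=e_{k,k+1}+O(\eps)$ satisfy
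$$x_{k+1}=x_k+b\nu_k+O(\eps b),\qquad\nu_{k+1}=\nu_k-bx_k+O(\eps b).$$
Hence $(x_k,\nu_k)$ is within $O(k\eps b)$ of the point at time $kb$ of the geodesic flow starting from $(x_0,\nu_0)$. Since $mb\le2\pi/3+o(1)$, this gives \eqref{str}, and also $\dist(x_0,x_m)=mb(1+O(\eps))$.

Divide the tensions $\tau$ of the cables of generation $0$ by the largest of them. They satisfy the linear system of (S2) up to $o(1)$, so they all equal $1+o(1)$. These cables have the same number of bonds. By \eqref{A1} the distances between the hubs therefore agree up to $O(\eps)$. By (S1), $z=O(\eps)$ at the hubs. Now apply Lemma \ref{stab}.
\end{proof}

The set $\overline{\mathcal D}$ lies in a product of small spherical caps, which we use as a chart.

\begin{lemma}\label{model}
$\deg(\widehat{F^0},\mathcal D,0)=\pm1$.
\end{lemma}
\begin{proof}
The equations at the interior nodes of a cable say that its nodes are equally spaced on the shortest geodesic between its ends. With the ends fixed, this zero is nondegenerate. Indeed, the linearization is a nonzero multiple of $z_{k+1}-2z_k+z_{k-1}$ along the cable, and of $z_{k+1}-2z_k\cos b+z_{k-1}$ across it. Here $b$ is the spacing, and $mb<\pi$.

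The equations of a generation do not involve later generations. So it remains to study the equations at the hubs after the interior nodes have been eliminated. The tension between two hubs $x,x'$ is then $\exp(-\gamma L\dist(x,x')/m)$, where $m\asymp L/\ell$.

The regular position $z=0$ is a solution. By Lemma \ref{stab} the configuration it generates lies in $\mathcal D$. For any solution in $\overline{\mathcal D}$ the tensions agree up to a factor $1+o(1)$ by (S2), so $z=o(1/\ell)$ at the hubs by (S1). In the variables $Lz/m$, and after division by the regular tension, the hub equations converge in $C^1$ near $0$ as $L\to\infty$. In the limit the directions are frozen at $t_{kl}$, and the linearization at $0$ is injective by (S2) and (S1). Hence $\widehat{F^0}$ has exactly one zero in $\overline{\mathcal D}$, and it is nondegenerate.
\end{proof}

\section{Interaction of concentration points}

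For a tangent vector $e$ at $x_i$ define the Killing field
$$\xi_{i,e}(y)=L^{-1}\big((y\cdot x_i)e-(y\cdot e)x_i\big).$$
Given $v$ and $Q$, define the force $F_i$ by
\begin{equation}\label{F}
F_i\cdot e=-\frac1q\int_{\dist(y,y_i)<\ell/10}v^q\,\xi_{i,e}Q .
\end{equation}

\begin{lemma}\label{force}
Let the configuration lie in $\overline{\mathcal D}$. Let $v$ solve \eqref{Q} and be concentrated at $Y=\{y_i\}$, with $C_0$ independent of $L$. Suppose that $Q=1$ where $D\ge\ell/10$. Then the forces \eqref{F} are admissible.
\end{lemma}
\begin{proof}
{\it 1. The solution between two bumps.} Fix a bond $i\sim j$. Let $s$ be $L$ times the polar angle in the plane of $y_i$ and $y_j$, measured from their midpoint towards $y_j$. Let $y'$ be the component of $y$ orthogonal to this plane. Consider the box
$$B_{ij}=\{|s|\le\ell^{1/4},\ |y'|\le\ell^{2/3}\}.$$
Near it the metric is Euclidean, and the fields $\xi_{i,e}$ are constant, up to $O(\ell/L)$. By \eqref{sep}, $y_i$ and $y_j$ are the two nearest nodes there. For unit $e\perp e_{ij}$ we have $|\xi_{i,e}D|\le C\ell^{-1/3}$, so Lemma \ref{grad} gives
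\begin{equation}\label{tr}
|\nabla_{y'}v|\le C\ell^{-\sigma}a
\end{equation}
in the doubled box. Hence, as $L\to\infty$, every $C^1_{loc}$ limit of $v/a(y_*)$ around points $y_*\in B_{ij}$ is one of the functions of Lemma \ref{strip}.

For fixed $y'$ let $a_0(y')$ be the minimum of $a(\cdot,y')$ in the box, attained at $s_0$. By Lemma \ref{two},
\begin{equation}\label{a0}
|s_0|\le C\log\ell,\qquad\log a_0(y')=-\beta D(0,y')+O(\log\ell).
\end{equation}
So a limit around $(s_0,y')$ is a shift of $W_*/\min W_*(0,\cdot)$. By \eqref{dbl} and induction, $a$ at least doubles over each successive step of length $T_1$ away from $s_0$. Therefore
\begin{equation}\label{grow}
a(s',y')\ge ce^{c|s'-s|}a(s,y')\qquad\mbox{if $s$ lies between $s_0$ and $s'$.}
\end{equation}

{\it 2. The force of one bond.} In $B_{ij}$ put
$$\zeta_{ij}(s,y')=\int_s^{\ell^{1/4}}a^{-p-1}ds\ \Big/\int_{-\ell^{1/4}}^{\ell^{1/4}}a^{-p-1}ds,\qquad F_{ij}\cdot e=-\int_{(-1,1)\times B_{ij}}\mathcal T(\xi_{i,e},\nabla\zeta_{ij}).$$
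By \eqref{tr} and \eqref{grow},
$$|\partial_s\zeta_{ij}|\le C(a_0/a)^{p+1},\qquad|\nabla_{y'}\zeta_{ij}|\le C\ell^{-\sigma}\zeta_{ij}(1-\zeta_{ij})\le C\ell^{-\sigma}(a_0/a)^{p+1}.$$
Since $|\mathcal T|\le Ca^p$, we have $|\mathcal T||\nabla\zeta_{ij}|\le Ca_0^pe^{-c|s-s_0|}$.

Integrate first in $t$ and $s$, for a unit vector $e$. If $e\perp e_{ij}$, the result is $O(\ell^{-\sigma}a_0^p)$, because $|\mathcal T(\xi_{i,e},\partial_s)|\le C\ell^{-\sigma}a^p$ by \eqref{tr}. If $e=e_{ij}$, divide by $a_0^p$ and pass to the limit by dominated convergence. For $W_*$ the quantity $\int\mathcal T(\partial_s,\partial_s)dt$ is constant. As $W_*$ is even, it equals $\frac1p\int|\partial_tW_*(t,0)|^pdt>0$. Since $\zeta_{ij}$ falls from $1$ to $0$, we obtain
$$\tau_{ij}\asymp\int a_0^p\,dy',\qquad|F_{ij}-\tau_{ij}e_{ij}|\le C\ell^{-\sigma}\tau_{ij}.$$
By \eqref{a0}, $\log\tau_{ij}=-\gamma r_{ij}+O(\log\ell)$. Since $\ell^{-\sigma}=\Lambda^{-6}$, this proves \eqref{A1}.

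Next, $\zeta_{ji}=1-\zeta_{ij}$. The fields $\xi_{i,e}$ and $\xi_{j,P_{ij}e}$ coincide for $e=e_{ij}$, and differ by $O(\ell^2/L^2)$ in the box for unit $e\perp e_{ij}$. This gives the first inequality in \eqref{A2}.

{\it 3. Summation.} Let $\zeta$ equal $\zeta_{ij}$ in the boxes $B_{ij}$, $j\sim i$. Elsewhere let it be the indicator of the cell $\{\dist(y,y_i)=D(y)\}$. By \eqref{stress}, $F_i-\sum_{j\sim i}F_{ij}$ is the contribution of the jumps of $\zeta$. These lie on the lateral sides of the boxes and on the boundary of the cell outside the boxes, and have total area at most $CL^{d-1}$.

At a jump point either $D\ge0.6\,\ell$, or $D\ge r_{ij}/2+c\ell^{1/3}$ for some $j\sim i$. By Lemma \ref{two} the contribution is at most $L^de^{-c\ell^{1/3}}\max_j\tau_{ij}$. By \eqref{sep}, a bond at $i$ which is not of the oldest generation has $\tau_{ij}\le e^{-c\ell/\Lambda^2}\sum_k'\tau_{ik}$. Both factors are $o(1/L)$, and the second inequality in \eqref{A2} follows.
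\end{proof}

\section{Construction of solutions}

\begin{lemma}\label{exist}
For every set $\mathcal A$ of optional cables there is a solution $v_{\mathcal A}$ of \eqref{Q} with $Q\equiv1$, concentrated at the points $y_i$ of a configuration in $\mathcal D$. The constant $C_0$ and the lower bound on $L$ do not depend on $\mathcal A$, and $C_0$ does not depend on $L$.
\end{lemma}
\begin{proof}
{\it 1. The system.} The unknowns are a configuration in $\overline{\mathcal D}$ and a pair $(f_i,\lambda_i)\in\overline{\mathcal U}$ for each node. We identify $B_{2L}(y_i)$ with a ball in $\R^d$ by normal coordinates depending continuously on $y_i$. Let $d_i=\dist(\cdot,y_i)$. Since the hubs are close to a regular simplex, $D+2<\pi L/2$.

Let $\chi_i$ be the partition of unity obtained by normalizing the functions $(1+D-d_i)_+$. Put $\tilde\chi_i=\min\{1,(2+D-d_i)_+\}$. Fix a smooth $\vartheta$ with $0\le\vartheta\le1$, equal to $1$ on $[0,\frac1{20}]$ and to $0$ on $[\frac1{10},\infty)$. In the coordinates about $y_i$ put
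$$Q=1+\tfrac12\vartheta(|y|/\ell)\tanh(\lambda_i\cdot y),\qquad|y|\le\ell/10,$$
and put $Q=1$ elsewhere. Define
$$v=G\Big(\sum_i\chi_i\,(f_i)_+\Big)\quad\mbox{on }Z_L,\qquad\mathcal N_i=\tilde\chi_iQv^{q-1}\in E .$$
With $F$ given by \eqref{F}, consider the system
\begin{equation}\label{sys}
f_i=\mathcal N_i,\qquad\mathfrak m(f_i)=0,\qquad\widehat F=0 .
\end{equation}
It is a compact perturbation of the identity. By \eqref{G}, $v\le Ce^{-\beta_0D}$, and so $\mathcal N_i\le Ce^{-(q-1)\beta_0|y|}$.

In the coordinates about $y_i$, the difference between $v$ and the flat solution $G(f_i)_+$ tends to zero locally uniformly, and uniformly in all parameters. Indeed, along any sequence we may assume that $(f_i)_+$ converges weakly$^*$. Both functions then converge in $C^1_{loc}$ to the unique decaying solution with the limit source. Together with the bound on the tails, this gives
\begin{equation}\label{close}
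a(y_i)\ge c,\qquad\|\mathcal N_i-\mathcal N(f_i,\lambda_i)\|=o(1).
\end{equation}

{\it 2. The degree.} The map $I-\mathcal K$ is bounded away from zero on $\partial\mathcal U$. By \eqref{close}, the first two equations of \eqref{sys} exclude $(f_i,\lambda_i)\in\partial\mathcal U$. This remains true if $\mathcal N_i$ is replaced by a convex combination of $\mathcal N_i$ and $\mathcal N(f_i,\lambda_i)$.

First deform $F$ linearly to $F^0$, keeping the other equations. At a solution we have $\sum\chi_if_i=Qv^{q-1}$, so $v$ solves \eqref{Q} and is concentrated at $\{y_i\}$. By Lemma \ref{force} and convexity the deformed forces are admissible. By Lemma \ref{apr} the configuration is not on $\partial\mathcal D$.

Then deform each $\mathcal N_i$ linearly to $\mathcal N(f_i,\lambda_i)$. The system becomes a product, whose degree is $\pm1$ by Lemmas \ref{one} and \ref{model}. So \eqref{sys} has a solution.

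{\it 3. The tilts vanish.} By \eqref{F} and the decay of $v$,
$$F_i=-c_i\lambda_i+o(|\lambda_i|),\qquad c_i=\frac1{2q}\int_{|y|<\ell/20}\frac{v^q}{\cosh^2(\lambda_i\cdot y)}\asymp1 .$$
Hence $|F_i|\asymp|\lambda_i|$, and $\lambda_i=0$ except possibly at the hubs. There the forces satisfy $F_k\perp E_k$.

Apply \eqref{stress} with $\zeta=1$ and $\xi=By/L$, where $B$ is a skew matrix. Near the $k$th hub $\xi$ differs from $\xi_{k,Bx_k}$ by $O(|B|\ell/L)$, and $x_k=w_k+o(1)$. We get
$$\Big|\sum_kF_k\wedge w_k\Big|=o\big(\max_k|F_k|\big).$$
But the linear map $(F_k)\mapsto\sum F_k\wedge w_k$ is injective on $\prod E_k^\perp$. Indeed, let $k$ be the last index with $F_k\ne0$; then $k<d$. Choose $w\in E_k$ orthogonal to $w_0,\dots,w_{k-1}$ with $w\cdot w_k=1$. The value of the bivector on $(F_k,w)$ is $|F_k|^2\ne0$. So all forces and all tilts vanish, and $Q\equiv1$.
\end{proof}

\begin{lemma}\label{dif}
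There is $\eta_0>0$ independent of $L$ such that $\|v_{\mathcal A}-v_{\mathcal A'}\|_\infty\ge4\eta_0$ for $\mathcal A\ne\mathcal A'$. No $v_{\mathcal A}$ is invariant under an element of $\mathcal O(d+1)$ other than the identity.
\end{lemma}
\begin{proof}
Recall that $a\ge c$ at the nodes and $v\le Ce^{-\beta_0D}$. Suppose that $\|v_{\mathcal A}-v_{\mathcal A'}\|_\infty<c/2$. Then each node $y_i$ of the first solution is within $O(1)$ of a unique node $y'_{\pi(i)}$ of the second. The map $\pi$ fixes hub number $0$.

Let $\pi(i)=i$ and $j\sim i$. By \eqref{sep}, $\pi(j)\sim i$. By the definition of $\mathcal D$, $|\bar x_j-\bar x_{\pi(j)}|=o(\ell/L)$, so $\pi(j)=j$. As the net is connected, $\pi$ is the identity and $\mathcal A\subset\mathcal A'$. By symmetry $\mathcal A=\mathcal A'$.

Suppose that the second statement fails along a sequence $L\to\infty$. A nontrivial subgroup of $\mathcal O(d+1)$ contains an element $g$ with $\|g-I\|\ge1$. So we get symmetries converging to some $g\ne I$. As above, a symmetry permutes the nodes up to errors $O(1)$. By \eqref{sep} it preserves the bonds and their generations. Hence $g$ preserves $\Psi([0,1]^d)$ and the union of the edges of each $\Sigma_k$, $k\ge1$.

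Thus $g$ preserves each $\spn(e_0,\dots,e_k)$ and each $\Sigma_k$, $k\ge1$. It follows that $g$ fixes $e_2,\dots,e_d$ and is a symmetry of the triangle $\Sigma_1$. It moves $e_0$ by $O(\delta_0)$, while no nontrivial symmetry of this triangle fixes $e_0$. As $\delta_0$ is small, $g=I$, a contradiction.
\end{proof}

We can now count the solutions of \eqref{P}.

\begin{thm}\label{main}
Let $n\ge3$, $1<p<\infty$ and $p<q<p_n^*$. There are positive $\kappa,\eta_0,R_0$, depending only on $n,p,q$, such that for every $R>R_0$ problem \eqref{P} has at least
$$\exp\big(R^{n-1}/\log^\kappa R\big)$$
solutions with the following properties. Each of them has trivial symmetry group, and any two of them satisfy $\|u\circ g-u'\|_\infty\ge\eta_0$ for all $g\in\mathcal O(n)$.
\end{thm}
\begin{proof}
Take $d=n-1$ and $L=R$. Lemmas \ref{exist} and \ref{dif} give at least $\exp(c(R/\ell^2)^d)$ solutions without symmetry, at mutual distances at least $4\eta_0$. They are uniformly Lipschitz.

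Cover $\mathcal O(n)$ by $CR^{n^2}$ sets of diameter $c/R$, so that $u\circ g$ varies by less than $\eta_0$ on each set. For a given $u$, each set brings $u$ within $\eta_0$ of at most one of our solutions. Now select solutions one at a time, discarding those within $\eta_0$ of the orbit of a selected one. This divides their number by at most $CR^{n^2}$. So any $\kappa>12d/\sigma$ will do.
\end{proof}

The power $n-1$ cannot be improved.

\begin{thm}\label{sharp}
Under the same assumptions, for $0<\eta\le\eta_0$ and large $R$,
$$\exp\big(R^{n-1}/\log^\kappa R\big)\le N_\eta(R)\le\exp\big(C_\eta R^{n-1}\big).$$
In particular, $\log\log N_\eta(R)/\log R\to n-1$ as $R\to\infty$.
\end{thm}
\begin{proof}
Only the upper bound is left. Weak solutions are bounded because $q<p_n^*$. Rescaling at a maximum point and Proposition \ref{liou} bound them uniformly in $R$, and then so are their gradients. Choose a $c\eta$-net in $\Omega_R$ with at most $C\eta^{-n}R^{n-1}$ points, and record the value of $\lfloor4u/\eta\rfloor$ at each point. Solutions with the same record differ by less than $\eta$. There are at most $\exp(C_\eta R^{n-1})$ records.
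\end{proof}

\section{Supercritical case. Concentration near circles and spheres}

For $(n,d)=(4,2)$, $(8,4)$ and $(16,8)$, the Hopf map $\mathfrak h$ is a Riemannian submersion of the unit sphere of $\R^n$ onto the $d$-sphere of radius $\frac12$. Its fibres are great spheres of dimension $d-1$. Take $L=R/2$. Since the fibres are totally geodesic, the function
\begin{equation}\label{hopf}
u(x)=v\big(|x|-R,\ R\,\mathfrak h(x/|x|)\big)
\end{equation}
solves \eqref{P} exactly when $v$ solves \eqref{Q} in $Z_L$ with $Q\equiv1$. For $n=4$ the fibres are the orbits of the circle group used in \cite{K2}. Lemmas \ref{exist} and \ref{dif} require only $q<p^*_{d+1}$, and $p^*_{d+1}>p_n^*$ when $p<n$.

\begin{thm}
Let $n\in\{4,8,16\}$, $d=n/2$, $1<p<\infty$ and $p<q<p_{d+1}^*$. There are $\kappa,\eta_0>0$ such that for large $R$ problem \eqref{P} has at least $\exp(R^d/\log^\kappa R)$ solutions concentrating near unions of Hopf fibres, any two of which are at distance at least $\eta_0$ modulo $\mathcal O(n)$. Any $\eta$-separated family of solutions of the form \eqref{hopf} has at most $\exp(C_\eta R^d)$ members.
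\end{thm}
\begin{proof}
Lift the solutions $v_{\mathcal A}$ by \eqref{hopf}, and select among them as in the proof of Theorem \ref{main}. For the upper bound, apply the proof of Theorem \ref{sharp} in $Z_L$, which has dimension $d+1$ and volume $O(R^d)$.
\end{proof}

\end{document}
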